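\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact flux, sharp efficiency bound and weak-field spectrum of the charged Novikov-Thorne disk in magnetized Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies indicate that a thin disk of charged particles around a Kerr black hole brightens in an aligned uniform magnetic field, that the field becomes detectable at a magnetic parameter $\beta\simeq0.5$, and that it is degenerate with the spin $a$. We treat this model analytically for all $0\le a<1$ and $\beta\ge0$. The flux formula used in these studies is gauge dependent, and we replace it with the solution of the conservation laws for charged matter. We prove that the disk has a unique inner edge and that its orbits are stable at all radii if and only if $a\beta\le1$. The bolometric efficiency increases strictly with both $a$ and $\beta$, and a stable disk obeys the sharp bound $\eta<1+a\beta/2\le3/2$. We then derive the low-frequency spectrum, including light bending, at any inclination short of edge-on. It shows that no field-free Kerr disk has the spectrum of a magnetized one, and that a weak field leaves a relative signal of order $\beta^{1/3}$. For a nonrotating hole the leading term of this signal exceeds one per cent at $\beta=3\times10^{-6}$.
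\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves \cite{LIGO} and horizon-scale images \cite{EHT} have joined an older probe of black holes, the thermal light of their accretion disks. The thin disk of Shakura and Sunyaev \cite{SS} was made relativistic by Novikov and Thorne \cite{NT}, and Page and Thorne expressed its flux through the circular geodesics alone \cite{PT}. Their formula underlies spin measurements by continuum fitting \cite{Li,Gou}.

If the orbiting matter is charged, an external field changes these orbits. For Wald's uniform field \cite{Wald} they have been studied extensively. Aliev and \"Ozdemir derived the equations of marginal stability for a hole carrying the Wald charge, and found that the binding energy approaches the rest energy in strong fields at zero spin \cite{AO}. The innermost stable circular orbit (ISCO) was examined further in \cite{FS,IHK}, and Al Zahrani found orbits whose binding energy far exceeds the rest energy \cite{AZ}. Tursunov, Stuchl\'ik and Kolo\v{s} reduced the orbit condition to a quartic and computed the epicyclic frequencies \cite{TSK}. Off-equatorial orbits and vertical stability are also discussed in \cite{Kovar,Guvendi}.

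The radiation of such disks has received less attention. Ranea-Sandoval and Garc\'ia applied the Page-Thorne model at weak coupling \cite{RG}. Hu, Zuo, Li and Deng computed fluxes and spectra numerically for a sample of spins and fields \cite{Hu}. They found that the emission grows with the field, quoted a conservative detection threshold $\beta=0.5$, and left open the degeneracy between field and spin. Idrissov and Quevedo recently made a similar study of a quantum-corrected static black hole \cite{IQ}. Both \cite{Hu} and \cite{IQ} insert the canonical energy and angular momentum into the geodesic flux formula.

We show below that this substitution is not valid, because the emitted photons are neutral. We derive the correct flux and use it to prove that the luminosity grows with the field over the whole parameter range. We also find the exact range in which the disk is stable, the best possible bound on its efficiency, and a spectral feature that spin cannot imitate. Section II treats the orbits, Sec.~III treats the radiation, and Sec.~IV discusses the results and their limits.

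\section{Charged orbits in Kerr spacetime with a uniform magnetic field}

We set $G=c=M=1$. The Kerr metric is
\begin{equation}\label{metric}
ds^2=-dt^2+(r^2+a^2)\sin^2\theta\,d\varphi^2+\frac{2r}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2r+a^2$ and outer horizon $r_+$. Wald's potential for a neutral hole is $A=aB\,\partial_t+\frac12B\,\partial_\varphi$. As in \cite{Hu}, the disk consists of test particles of specific charge $q$ on prograde equatorial orbits, with
\[
0\le a<1,\qquad \beta=qB\ge0,\qquad \kappa\equiv a\beta .
\]
A prime denotes a radial derivative.

It is convenient to use the velocity components $X=u^t-au^\varphi$ and $Y=u^\varphi$. In this basis the equatorial $(t,\varphi)$ metric and the vector $K=qA$ are
\[
G=\begin{pmatrix}-(1-2/r)&-a\\-a&r^2\end{pmatrix},\qquad \det G=-\Delta,\qquad K=\tfrac12(\kappa,\beta).
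\]
Define
\begin{equation}\label{defs}
\varepsilon=(1-2/r)X+aY,\quad J=r^2Y-aX,\quad P=2Y+\beta,\quad Q=2X+\kappa .
\end{equation}
The mechanical energy is $-u_t=\varepsilon$ and the mechanical angular momentum is $j\equiv u_\varphi=J+a\varepsilon$. The conserved canonical quantities are
\begin{equation}\label{EL}
E=\varepsilon+\kappa\Big(1-\frac1r\Big),\qquad
p_\varphi=\frac{r^2+a^2}{2}P-\frac{aQ}{r}=aE+J+\frac\beta2(r^2-a^2).
\end{equation}
We will use the identities $(1-2/r)J+a\varepsilon=\Delta Y$ and $r^2\varepsilon-aJ=\Delta X$.

The motion obeys $g_{rr}\dot r^2+g_{\theta\theta}\dot\theta^2+2H=0$, where
\[
2H=1+g^{AB}(p_A-qA_A)(p_B-qA_B),\qquad A,B\in\{t,\varphi\}.
\]
At fixed $E$ and $p_\varphi$ we have $H_r=-\frac12G'(u,u)-G'(K,u)$, with $G'={\rm diag}(-2/r^2,2r)$. The conditions $H=H_r=0$ for a circular orbit are therefore
\begin{equation}\label{circ}
\varepsilon X-JY=1,\qquad r^3Y(Y+\beta)=X(X+\kappa).
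\end{equation}
From now on an orbit means a solution with $r>r_+$ and $X,Y>0$.

Since $r^{3/2}>a$, the second equation gives $r^{3/2}Y\le X$, strictly if $\beta>0$. Hence
\begin{equation}\label{alpha}
\alpha\equiv\frac{X^2}{r^2}-rY^2=\frac{\beta(r^3Y-aX)}{r^2}=\frac{QX-r^3PY}{r^2}\ge0,\qquad r^3Y>aX .
\end{equation}
With $s=Y/X$, Eqs.~\eqref{circ} are solved explicitly by
\begin{equation}\label{param}
\frac1{X^2}=\frac{\Delta}{r^2}-\Big(rs-\frac ar\Big)^2,\qquad
\beta=X\,\frac{1-r^3s^2}{r^3s-a},\qquad \Omega\equiv\frac{u^\varphi}{u^t}=\frac{s}{1+as}.
\end{equation}
In particular $1/X\le\sqrt\Delta/r<1-1/r$.

\emph{Radial stability.} At fixed $E$ and $p_\varphi$ one has $\partial_ru=-G^{-1}W$, where $W=G'(u+K)=(-Q/r^2,\,rP)$. On an orbit this gives
\[
H_{rr}=G^{-1}(W,W)-3Y(Y+\beta).
\]
The proper-time radial frequency $\omega_r^2=\Delta H_{rr}/r^2$ then satisfies
\begin{equation}\label{Z}
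Z\equiv\frac{4r^2\omega_r^2}{P^2}=\Delta(1+3n)-4(\sigma-a)^2,\qquad n=\frac{\beta^2}{P^2},\quad \sigma=\frac{Q}{rP}.
\end{equation}
By Eq.~\eqref{circ}, $\sigma^2=r-\hat rn$ with $\hat r=r-a^2/r^2>0$.

A second form of $\omega_r^2$ is also needed. Put
\[
{\cal D}=r^3P\varepsilon-QJ,\qquad \Lambda=\alpha^2+3Y(Y+\beta)>0 .
\]
Up to a constant factor, ${\cal D}$ is the Jacobian of Eqs.~\eqref{circ} with respect to $(X,Y)$. The unit vector $e=(J,\varepsilon)/\sqrt\Delta$ is orthogonal to $u$. Moreover $W(u)=-\alpha$ and $W(e)={\cal D}/(r^2\sqrt\Delta)$. Writing $G^{-1}=-u\otimes u+e\otimes e$, we obtain
\begin{equation}\label{D}
{\cal D}^2=r^4(\Delta\Lambda+r^2\omega_r^2).
\end{equation}
Thus ${\cal D}\ne0$ whenever $\omega_r^2\ge0$, and every such orbit lies on a local analytic family parametrized by $r$.

Along this family Eqs.~\eqref{circ} give $\varepsilon X'-JY'=-\alpha$ and $QX'-r^3PY'=3r^2Y(Y+\beta)$. Therefore $XY'-YX'=-r^2\Lambda/{\cal D}$. Differentiating $H=0$ gives $E'=\Omega p_\varphi'$, so the derivative of the canonical momentum, with its index raised, is a multiple $c_1e$. Differentiating $H_r=0$ gives $H_{rr}=c_1W(e)$. Since $e_\varphi=\sqrt\Delta\,u^t$, the result is
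\begin{equation}\label{deriv}
\Omega'=-\frac{r^2\Lambda}{(u^t)^2{\cal D}},\qquad p_\varphi'=\frac{r^4u^t\omega_r^2}{{\cal D}},\qquad E'=\Omega p_\varphi' .
\end{equation}
These are the derivatives that were obtained by finite differences in \cite{Hu}.

We now determine the global structure of the family in three steps.

(i) \emph{At a zero of $\omega_r^2$ its radial derivative is positive.} By Eq.~\eqref{EL}, at fixed $E$ and $p_\varphi$,
\[
{\cal P}(r)\equiv-2r\Delta H=\frac{(r^2\varepsilon-aJ)^2-\Delta(r^2+J^2)}{r}
=-\frac{\beta^2}{4}(r^5-2r^4)+\text{a cubic polynomial},
\]
and ${\cal P}(r_+)\ge0$. A marginal orbit at $r=R>r_+$ is a triple root of ${\cal P}$, so
\[
{\cal P}=(R-r)^3\Big\{\frac{\beta^2}{4}\big[r^2+(3R-2)r\big]+c_2\Big\}
\]
for some constant $c_2$. The factor in braces is nonnegative at $r_+$. For $\beta>0$ it increases strictly, and so it is positive at $R$. For $\beta=0$ it is a constant, which is nonzero because the $r^2$ coefficient of ${\cal P}$ is then $2$. Hence $H_{rrr}>0$ at $R$. Since $E'=p_\varphi'=0$ there, $(\omega_r^2)'>0$.

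(ii) \emph{The orbits with $\omega_r^2\ge0$ and bounded $r$ form a compact set.} Suppose that $X\to\infty$ and $r\to r_0\ge r_+$ along a sequence of them. Equations \eqref{circ} give $s\to r_0^{-3/2}$, $n\to0$ and $\sigma\to\sqrt{r_0}$. Equation \eqref{param} gives $\Delta\to(\sqrt{r_0}-a)^2$. Then $Z\to-3(\sqrt{r_0}-a)^2<0$, a contradiction. So $X$ is bounded. The inequality $X\ge r/\sqrt\Delta$ keeps $r$ away from $r_+$, and Eq.~\eqref{circ} keeps $Y$ away from $0$ and $\infty$.

(iii) \emph{At each $r>6$ there is exactly one orbit, and it has $\omega_r^2>0$ and ${\cal D}>0$.} Here $\varepsilon>0$, so the first of Eqs.~\eqref{circ} defines $X$ as a function of $Y\ge0$. The function $r^3Y(Y+\beta)-X(X+\kappa)$ is negative at $Y=0$. It is positive for large $Y$, where $s\to(a+\sqrt\Delta)/r^2>r^{-3/2}$. Its derivative is ${\cal D}/\varepsilon$. At a zero we have $Q\le r^{3/2}P$ and $r^{3/2}Y\le X$, so ${\cal D}\ge PXr^2(r-3)>0$. The zero is therefore unique. Finally, $|\sigma-a|\le\sqrt r$ gives $Z\ge\Delta-4r>0$.

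By (i) and (ii), any orbit with $\omega_r^2\ge0$ continues outward through stable orbits until it joins the family of (iii). Followed inward, that family must end on a marginal orbit outside the horizon. This proves the following statement.

\medskip\noindent
\textbf{Result 1.} \emph{For every $0\le a<1$ and $\beta\ge0$, the radially stable prograde orbits form a single analytic family, with one orbit at each $r>r_I$. The family ends on the only marginal prograde orbit, at $r_I>r_+$. Along it ${\cal D}>0$, $\Omega'<0$, $p_\varphi'>0$ and $E'>0$.}
\medskip

By (i), uniqueness and the implicit function theorem, the ISCO depends analytically on $(a,\beta)$. The difference $\sigma-a$ cannot vanish there, by Eq.~\eqref{Z}, and it is positive at $\beta=0$. So $\sigma>a$ at every ISCO, and $\sigma$ is the larger root of the quadratic equation $Z=0$:
\begin{equation}\label{isco}
\sigma=\frac{4a\hat r+\sqrt{\Delta\,[(4\hat r+3\Delta)(\hat r+3r)-12a^2\hat r]}}{4\hat r+3\Delta},\qquad
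n=\frac{r-\sigma^2}{\hat r},\qquad s=\frac{1-\sqrt n}{r\sigma-a\sqrt n}.
\end{equation}
Together with Eq.~\eqref{param}, this gives $\beta$ in closed form as a function of $r_I$ and $a$. The case $a=0$ is known \cite{FS}.

Varying $\beta$ at fixed $r$ and $a$ in Eqs.~\eqref{circ} gives
\begin{equation}\label{dbeta}
\partial_\beta(X,Y)=-\frac{r^3Y-aX}{{\cal D}}\,(J,\varepsilon).
\end{equation}
With Eq.~\eqref{alpha} this implies $\beta\,\partial_\beta Y-Y=-Q/{\cal D}<0$, so $n$ increases with $\beta$. At the ISCO, $\partial Z/\partial n=3\Delta+4(\sigma-a)\hat r/\sigma>0$ and $Z'>0$. Hence $r_I$ decreases strictly with $\beta$ at every spin.

\emph{Vertical stability.} The vertical frequency is given by $r^2\omega_\theta^2=H_{\theta\theta}=-\frac12\partial_\theta^2g(u,u)-\partial_\theta^2g(K,u)$, where only the metric is differentiated. Equation \eqref{metric} yields
\[
r^2\omega_\theta^2=(r^2+a^2)Y(Y+\beta)+\frac{2a^2}{r^3}X(X+\kappa)-\frac{2a}{r}(2XY+\kappa Y+\beta X).
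\]
Set $y=a^2/r^2$, $z=as$ and $k=\kappa/X$. Using Eq.~\eqref{circ}, we find
\begin{equation}\label{vert}
r^3\omega_\theta^2=X^2\big[1-k+3y(1+k)-2z(2+k)\big],\qquad z(z+k)=\frac{y(1+k)}{r}.
\end{equation}
As $r\to\infty$ we have $X\to1$ and $y,z\to0$, so $r^3\omega_\theta^2\to1-\kappa$. The outer orbits are therefore unstable if $\kappa>1$.

Now let $\kappa\le1$. Then $k<1$, and $k^2\le X^{-2}\le1-2/r+y$. It follows that
\[
z(z+k)\le\tfrac12y(1+k)(1+y-k^2).
\]
The bracket in Eq.~\eqref{vert} is positive exactly when $z<z_0\equiv[1-k+3y(1+k)]/[2(2+k)]$. This inequality holds because $y<1$ and
\[
z_0(z_0+k)-\tfrac12y(1+k)(1+y-k^2)=\frac{1+k}{4(2+k)^2}\Big[(1-k)(1+2k)(1-y)^2+2yk^2(2+k)^2\Big]>0 .
\]

\medskip\noindent
\textbf{Result 2.} \emph{The orbits of the disk are vertically stable at every $r\ge r_I$ if and only if $a\beta\le1$.}
\medskip

One limit will be used twice below. Fix $\kappa\ge0$ and $r>2$, and let $\beta\to\infty$ with $a=\kappa/\beta$. In the unknowns $(X,\beta Y)$, Eqs.~\eqref{circ} have a nondegenerate limiting solution, so there are orbits with
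\begin{equation}\label{limit}
X\to(1-2/r)^{-1/2},\qquad \beta Y\to\frac{X(X+\kappa)}{r^3},\qquad Z\to4r(r-2)>0 .
\end{equation}
By Result 1 they belong to the disk once $\beta$ is large.

\section{Radiative features of the disk}

We keep the assumptions of Page and Thorne \cite{PT}. The disk is stationary and thin, accretes at the rate $\dot M$, and has no torque at $r_I$. It radiates a flux $F$ from each face in its rest frame. Let $\dot Mw$ be the torque, and put $f=4\pi rF/\dot M$.

In the presence of the Lorentz force, the conserved current for a Killing vector $\xi$ is $(T^\mu{}_\nu+q\rho_0u^\mu A_\nu)\xi^\nu$, where $\rho_0$ is the rest-mass density. The accreting matter thus transports the canonical quantities $E$ and $p_\varphi$. No charge crosses the faces of the disk, so the current through them is $Fu_\nu\xi^\nu$, which contains the mechanical quantities. Integration over an annulus gives
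\begin{equation}\label{cons}
(p_\varphi-w)'=fj,\qquad (E-\Omega w)'=f\varepsilon .
\end{equation}
We subtract $\Omega$ times the first equation from the second, and use $E'=\Omega p_\varphi'$ and $\varepsilon-\Omega j=1/u^t$. This gives $f=Sw$ with $S=-u^t\Omega'$. The first equation is then linear in $w$, and its solution with $w(r_I)=0$ yields the flux.

\medskip\noindent
\textbf{Result 3.} \emph{The flux of the charged disk is}
\begin{equation}\label{flux}
F(r)=\frac{\dot M\,S(r)}{4\pi r}\int_{r_I}^{r}\exp\Big(-\int_{r_1}^{r}Sj\,dr_2\Big)\,p_\varphi'(r_1)\,dr_1,\qquad S=\frac{r^2\Lambda}{u^t{\cal D}} .
\end{equation}
\emph{It is gauge invariant, and it is finite and positive for all $r>r_I$.}
\medskip

Positivity follows from Result 1. Gauge invariance holds because $p_\varphi$ enters only through its derivative. For $\beta=0$ one has $Sj=[\ln(E-\Omega p_\varphi)]'$, and the Page-Thorne formula is recovered. The temperature is $T=(F/\sigma_{\rm SB})^{1/4}$.

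\emph{The outer disk.} Fix $a$ and $\beta_0$. The following estimates are uniform in $0\le\beta\le\beta_0$. Define
\[
m=1+\kappa,\qquad \ell(r)=\sqrt{mr+\beta^2r^4/4}.
\]
Equation \eqref{param} and $s\le r^{-3/2}$ show that $X$, $\varepsilon$ and $u^t$ equal $1+O(1/r)$. Equation \eqref{circ} can be written as $P^2=\beta^2+4X(X+\kappa)/r^3$. We also have $\alpha\le X^2/r^2$ and $QJ=O(r^2P)$. Therefore, each up to a factor $1+O(1/r)$,
\[
\frac{r^2P}{2}\simeq p_\varphi\simeq\ell,\qquad \Lambda\simeq\frac{3m}{r^3},\qquad {\cal D}\simeq2r\ell,\qquad S\simeq\frac{3m}{2r^2\ell}.
\]
In addition $Y=2X(X+\kappa)/[r^3(P+\beta)]=O(1/r\ell)$, so $\Omega=O(1/r\ell)$ and $j=O(r/\ell)$.

It follows that $Sj=O(r^{-2})$, and the exponential in Eq.~\eqref{flux} is bounded. Hence $w=O(\ell)$ and $fj=O(1/r\ell)$. Since $\ell/\sqrt r$ is nondecreasing, $\int_r^\infty fj\,dr=O(1/\ell)$. The first of Eqs.~\eqref{cons} now gives
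\begin{equation}\label{L0}
w=p_\varphi-L_0+O(1/\ell),\qquad L_0(a,\beta)=p_\varphi(r_I)+\int_{r_I}^\infty fj\,dr ,
\end{equation}
and therefore
\begin{equation}\label{outer}
F=\frac{3\dot Mm}{8\pi r^3}\Big[1-\frac{L_0}{\ell(r)}+O\Big(\frac1r\Big)\Big].
\end{equation}
The constant $L_0$ is continuous in $\beta$ by dominated convergence. At $\beta=0$ it is positive, because $j=p_\varphi>0$.

\emph{Comparison with the canonical formula.} References \cite{Hu,IQ} use
\[
F_c=-\frac{\dot M\Omega'}{4\pi rN^2}\int_{r_I}^rNp_\varphi'\,dr,\qquad N=E-\Omega p_\varphi .
\]
This expression solves Eqs.~\eqref{cons} with $(\varepsilon,j)$ replaced by $(E,p_\varphi)$. It thus assigns to the radiation an angular momentum per unit energy of order $\beta r^2$, although a photon emitted at large $r$ can carry at most about $r$.

Adding a constant to $A_t$ changes the value $E_\infty$ of $E$ at infinity, and with it $F_c$. For fixed $\beta>0$ we have
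\[
u^t=1+\frac1r+O(r^{-2}),\qquad p_\varphi=\frac{\beta r^2}{2}+O(1),\qquad N=E_\infty-\frac{3m}{2r}+O(r^{-2}).
\]
Integration by parts with $N'=-\Omega'p_\varphi$ gives $\int Np_\varphi'\,dr=\frac12\beta r^2[E_\infty-3m/r+o(1/r)]$. For $E_\infty\neq0$ we conclude that
\begin{equation}\label{ratio}
\frac{F_c}{F}=\frac1{E_\infty}\Big[1-\frac1r+o\Big(\frac1r\Big)\Big].
\end{equation}
No choice of the constant makes this ratio equal to one. In the gauge of \cite{Hu}, $E_\infty=1+a\beta$, so at $a=0.9$ and $\beta=0.5$ the outer flux is too low by a factor $1.45$.

The discrepancy can also be qualitative. For $a=0$, Eq.~\eqref{limit} gives $N\to X(1-5/2r)$ as $\beta\to\infty$. Since $N'>0$, in a strong field $F_c$ is negative near the inner edge and diverges where $N=0$. The total-energy check made in \cite{IQ} cannot reveal the problem, because $E=\varepsilon$ when $A_t=0$.

\emph{Efficiency.} We return to the gauge of Eq.~\eqref{EL}. The radiated Killing energy per unit accreted mass is $\eta=\int_{r_I}^\infty f\varepsilon\,dr$. Since $\Omega w=O(1/r)$, the second of Eqs.~\eqref{cons} gives
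\begin{equation}\label{eta}
\eta=1+\kappa-E(r_I)=1-\varepsilon(r_I)+\frac{\kappa}{r_I}.
\end{equation}
Because $E'(r_I)=0$, the derivatives of $\eta$ with respect to the parameters may be taken at fixed $r$. Equation \eqref{dbeta} gives
\begin{equation}\label{etab}
\frac{\partial\eta}{\partial\beta}=\frac ar+\frac{\Delta Y(r^3Y-aX)}{{\cal D}}>0\qquad(r=r_I).
\end{equation}

Varying $a$ at fixed $\beta$ in Eqs.~\eqref{circ} gives $\partial_aX=X(\beta J-r^3PY)/{\cal D}$ and $\partial_aY=X(\beta\varepsilon-QY)/{\cal D}$. Hence
\[
\frac{\partial\eta}{\partial a}=\frac\beta r+\frac{Y}{{\cal D}}\big[r^2Y(Q-arP)-\beta\Delta X\big].
\]
At the ISCO, ${\cal D}=r^2\sqrt{\Delta\Lambda}$ by Eq.~\eqref{D}. Equation \eqref{Z} and $\sigma>a$ give $Q-arP=\frac r2\sqrt{\Delta(P^2+3\beta^2)}>r\beta\sqrt\Delta$. Therefore
\[
\frac{\partial\eta}{\partial a}>\frac{\beta\sqrt\Delta}{{\cal D}}\big[r\sqrt\Lambda+r^3Y^2-XY\sqrt\Delta\big].
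\]
The bracket is positive. Indeed $\sqrt\Lambda>Y$, while $X\sqrt\Delta=\sqrt{r^2+J^2}\le r+|J|$, and $|J|\le r^3Y$ by Eq.~\eqref{alpha}.

Next we show that $E>\kappa/2$ on every orbit when $\kappa\le1$. For $\kappa=0$ this says $E>0$, which is evident for $a=0$ and is known for $\beta=0$ \cite{BPT}. For $0<\kappa\le1$, in the variables of Eq.~\eqref{vert},
\[
E-\frac\kappa2=X\Big[1+z+\frac k2-\frac{2+k}{r}\Big].
\]
We have $k^2\le X^{-2}=1-2/r+2z-z^2/y$, and Eq.~\eqref{vert} gives $z^2/y=z(1+k)/[r(z+k)]$. Together these imply
\[
\frac1r\le\frac{(z+k)(1+2z-k^2)}{3z+2k+zk}.
\]
Substitution yields
\[
1+z+\frac k2-\frac{2+k}{r}\ \ge\ \frac{z\,[2-k+k^2-2z(1+k)]+2k^3(2+z+k)}{2(3z+2k+zk)} .
\]
Since $k\le1/X<1-1/r$, we have $z<r^{-3/2}<(1-k)^{3/2}$. Thus $2z(1+k)<2\sqrt{1-k}\le2-k$, and the right side above is positive.

Conversely, Eq.~\eqref{limit} and $E'>0$ show that, as $\beta\to\infty$ at fixed $\kappa$,
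\[
\limsup E(r_I)\le\sqrt{1-2/r}+\kappa(1-1/r)\qquad\text{for every } r>2 .
\]
Letting $r\to2$ gives $E(r_I)\to\kappa/2$.

\medskip\noindent
\textbf{Result 4.} \emph{The efficiency increases strictly with $\beta$ and with $a$ throughout $0\le a<1$, $\beta\ge0$. Every stable disk satisfies}
\begin{equation}\label{bound}
\eta<1+\frac{a\beta}{2}\le\frac32 .
\end{equation}
\emph{For each fixed $a\beta\in[0,1]$, the first bound is approached as $\beta\to\infty$. The supremum over all stable disks is therefore exactly $3/2$.}
\medskip

The corresponding supremum without a field is $1-1/\sqrt3\simeq0.42$. Values above unity come from the term $\kappa/r_I$, which is the potential drop induced by the rotation of the hole. The matter then delivers the negative energy $1-\eta$ to the hole, as in the magnetic Penrose process \cite{WDD}.

\emph{The observed spectrum.} Consider an observer at distance $d$ and inclination $\gamma<\pi/2$, with impact parameters $(\xi_1,\xi_2)$ on the sky. A ray has specific angular momentum $\lambda=-\xi_1\sin\gamma$ and frequency ratio $g=1/[u^t(1-\Omega\lambda)]$. With $\Pi(x)=1/(e^x-1)$, the spectral flux is
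\begin{equation}\label{spec}
{\cal F}_\nu=\frac{2h\nu^3}{d^2}\iint\Pi\Big(\frac{h\nu}{k_BgT}\Big)\,d\xi_1\,d\xi_2 .
\end{equation}
Here $gT$ is evaluated where the backward ray first meets the disk, and rays that miss it contribute nothing. Define
\[
\sigma_{\rm SB}T_0^4=\frac{3\dot Mm}{8\pi},\qquad \chi=\frac{h\nu}{k_BT_0},\qquad \varrho^2=\xi_1^2+\frac{\xi_2^2}{\cos^2\gamma}.
\]
The product $gT$ is bounded, since $g\le\varepsilon+\sqrt{\varepsilon^2+g_{tt}}$. Because $\Pi(x)<1/x$, any bounded region of the sky contributes only $O(1/\chi)$ to the integral. Such a region contains the inner disk and all higher-order images.

For large $b=(\xi_1^2+\xi_2^2)^{1/2}$ we use the null geodesic equations \cite{GL}, with $\tau$ equal to $b$ times the Mino time. They reduce to $v_{\tau\tau}+v=O(1/b)$ for $v=b/r$, and to $\mu_{\tau\tau}+\mu=O(1/b^2)$ for $\mu=\cos\theta$. Hence
\[
v=\sin\tau+O(1/b),\qquad \mu=\cos\gamma\cos\tau\pm\frac{\xi_2}{b}\sin\gamma\sin\tau+O(1/b^2).
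\]
At the first zero of $\mu$ this gives $r=\varrho+O(1)$. Equation \eqref{outer}, with $\Omega=O(r^{-3/2})$ and $\Omega'=O(r^{-5/2})$, then yields
\[
\frac{h\nu}{k_BgT}=x(1+\delta),\qquad x=\chi\varrho^{3/4},\qquad
\delta=\frac{L_0}{4\ell(\varrho)}-\Omega(\varrho)\lambda+O\Big(\frac1\varrho\Big).
\]

We now expand $\Pi$ to first order in $\delta=O(\varrho^{-1/2})$. The Doppler term is odd in $\xi_1$ and integrates to zero. The remainder is at most a constant times $\varrho^{-1}[x|\Pi'(x)|+x^2\Pi''(x/2)]$, whose integral over the sky is $O(\chi^{-4/3})$. The two remaining terms may be integrated down to $\varrho=0$ at a cost $O(1/\chi)$. With the area element $2\pi\cos\gamma\,\varrho\,d\varrho$, they give
\[
\frac{8\pi\cos\gamma}{3}\Big[C\chi^{-8/3}-\frac{L_0\chi^{-2}}{4\sqrt m}\int_0^\infty\frac{x^2|\Pi'(x)|\,dx}{\sqrt{1+\beta^2x^4/(4m\chi^4)}}\Big],
\]
where $C=\Gamma(8/3)\zeta(8/3)\simeq1.932$.

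\medskip\noindent
\textbf{Result 5.} \emph{As $\chi\to0$, uniformly for $0\le\beta\le\beta_0$,}
\begin{equation}\label{low}
{\cal F}_\nu={\cal K}\chi^{1/3}\Big[1-\frac{L_0}{\sqrt m}\,\chi^{2/3}\,\Psi\Big(\frac{\beta}{2\sqrt m\,\chi^2}\Big)+O(\chi^{4/3})\Big],
\end{equation}
\emph{where}
\[
{\cal K}=\frac{16\pi C\cos\gamma\,(k_BT_0)^3}{3h^2d^2},\qquad
\Psi(\psi)=\frac1{4C}\int_0^\infty\frac{x^2|\Pi'(x)|}{\sqrt{1+\psi^2x^4}}\,dx .
\]
\medskip

The function $\Psi$ decreases strictly from $\Psi(0)=\pi^2/(12C)$. Since $x^2|\Pi'|\le1$, it is $O(\psi^{-1/2})$ at large $\psi$. Equation \eqref{low} has three consequences.

First, at fixed mass and accretion rate the field multiplies the familiar $\nu^{1/3}$ continuum by $(1+a\beta)^{2/3}$. This factor is absent from the spectrum computed with $F_c$ in the gauge of \cite{Hu}.

Second, for fixed $\beta>0$ the bracket in Eq.~\eqref{low} is $1+O(\chi^{4/3})$. For $\beta=0$ it contains the term $-L_0\Psi(0)\chi^{2/3}$, with $L_0>0$. A field-free spectrum thus always contains a negative term linear in $\nu$, and a magnetized spectrum never does. \emph{No choice of spin, mass, accretion rate, distance and inclination makes a field-free disk reproduce the spectrum of a magnetized one.}

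Third, the signal is nonanalytic in the field. Fix $\psi>0$ and let $\beta\to0$ at the frequency $\chi=(\beta/2\psi)^{1/2}$. Since $m=1+O(\beta)$ and $L_0$ is continuous,
\begin{equation}\label{third}
\frac{{\cal F}_\nu(\beta)}{{\cal F}_\nu(0)}-1=L_0(a,0)\Big(\frac{\beta}{2\psi}\Big)^{1/3}\big[\Psi(0)-\Psi(\psi)\big]+o(\beta^{1/3}).
\end{equation}
The leading term does not depend on the inclination.

This signal cannot be removed by refitting the other parameters within a fixed compact range. On a band $\psi_1\le\psi\le\psi_2$, such a refit changes $\ln{\cal F}_\nu$ by a linear combination of $1$ and $\psi^{-1/3}$, up to $o(\beta^{1/3})$. But $\psi^{-1/3}\Psi(\psi)$ is not such a combination on any interval, because $\Psi$ is analytic and positive for $\psi>0$ and tends to zero at infinity. A residual of order $\beta^{1/3}$ therefore remains.

To estimate the coefficient, take $\psi=1$. Using $(1+x^4)^{-1/2}\le x^{-2}$ for $x\ge1$, and $x\Pi\le1-x/2+x^2/12$, we obtain
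\[
\Psi(0)-\Psi(1)\ge\frac1{2C}\int_1^\infty x\Pi\,dx\ge\frac{\pi^2/6-7/9}{2C}>0.224 .
\]
For $a=0$, the closed-form flux of \cite{PT} gives $L_0=\sqrt6+\sqrt3\ln(1+\sqrt2)\simeq3.976$. The leading term of Eq.~\eqref{third} is then larger than $0.70\,\beta^{1/3}$, and it exceeds one per cent at $\beta=3\times10^{-6}$. By contrast, Eq.~\eqref{etab} gives $\partial\eta/\partial\beta=4/\sqrt6$ at $a=\beta=0$, so the bolometric luminosity changes by one per cent only at $\beta\simeq3.5\times10^{-4}$.

For protons around a $10^6M_\odot$ hole, $\beta=3\times10^{-6}$ corresponds to about $6\times10^{-15}$~T. The threshold $\beta=0.5$ read from the plotted spectra in \cite{Hu} corresponds to $1.06\times10^{-9}$~T. Our figure is a leading-order estimate for one per cent precision, and it requires the disk to extend well beyond $r\sim(2/\beta)^{2/3}\sim10^4$.

\section{Conclusions and discussions}

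We have solved the charged Novikov-Thorne model in the Wald field up to quadratures. Equation \eqref{flux} replaces the gauge-dependent flux used previously. Its derivation needs only stationarity, axisymmetry and reflection symmetry, so with $S=-u^t\Omega'$ and the appropriate area element it also applies to other backgrounds, including that of \cite{IQ}.

The brightening found numerically in \cite{Hu} holds for the bolometric luminosity at every spin and field strength. It is limited by vertical stability, which requires $a\beta\le1$ and leads to the sharp ceiling $\eta<3/2$. In the low-frequency continuum the field can be distinguished from spin, and its imprint scales as $\beta^{1/3}$. The imprint arises where the cyclotron and Keplerian frequencies are comparable, far outside the ISCO.

These statements concern the idealized model. It describes one species of test charges around a hole that remains neutral, with local blackbody emission and no returning radiation. Stability refers to single-particle orbits, and the bound \eqref{bound} refers to prograde disks with no outer edge. A real plasma is nearly neutral and carries its own fields, so the field strengths quoted above are not observational forecasts. We have not proved that the flux increases with $\beta$ at every radius, nor that two different magnetized disks always have different spectra. These questions, and the case of an inclined field, remain open.

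\end{document}
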